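\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}
\title{Why do Minkowski averages grow on the line?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Madiman, Marsiglietti and Zvavitch proved that the volume of the
$k$-th Minkowski average of a compact set is non-decreasing in $k$ on the line,
and may decrease in every dimension $n\ge12$. We give a shorter proof of this
theorem. We keep their counterexample, and replace the argument on the line by
one inclusion: up to a point, the $k$-fold sum is covered by $k$ translates of
the set gained at the next step. Separately, we give a one-paragraph proof of the
extension to different summands, due in its general form to Barthe and Madiman.
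\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this note is to simplify the proof of the main theorem of
\cite{FMMZ16}. The Minkowski averages of a compact set $A\subset\R^n$ are the
compact sets
$$
A(k)=\frac1k\big(\underbrace{A+\cdots+A}_{k\ \text{summands}}\big),
\qquad k\ge1.
$$
By the Shapley--Folkman--Starr theorem \cite{Sta69,EG69}, they tend to
$\conv(A)$ in the Hausdorff metric. Bobkov, Madiman and Wang proposed that the
volume deficit $\vol_n(\conv(A))-\vol_n(A(k))$, where $\vol_n$ is Lebesgue
measure, never increases along the way.

\begin{conj}[\cite{BMW11}]\label{conj}
For every compact $A\subset\R^n$ and every $k\ge1$,
$$\vol_n(A(k))\le\vol_n(A(k+1)).$$
\end{conj}

Fradelizi, Madiman, Marsiglietti and Zvavitch found that the answer depends on
the dimension.

\begin{thm}[\cite{FMMZ16}]\label{main}
Conjecture \ref{conj} holds when $n=1$, and fails for every $n\ge12$.
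\end{thm}

The dimensions $2\le n\le 11$ are still listed as open in \cite{FMMSZ26},
although star-shaped sets satisfy the conjecture when $n=2,3$ \cite{FLZ22}.

The longer half of the proof in \cite{FMMZ16} is the case $n=1$. Following
Gyarmati, Matolcsi and Ruzsa \cite{GMR10}, it passes to $k$ different sets and
cuts each of their $k$ leave-one-out sums at its own threshold. It then packs
pieces of neighboring sums into $k-1$ copies of the full sum, checks
disjointness, and adds the resulting inequalities. Our proof has none of these
steps. It compares two consecutive sums of $A$ through one covering and the
subadditivity of measure.

The covering comes from moving in steps equal to the diameter of $A$. It is thus
a form of reduction modulo the diameter, an idea used by Ruzsa \cite{Ruz91} for
sums of two sets of reals. The closest earlier statement is that of Lev
\cite{Lev96}, who obtained the analogous monotonicity for finite sets of integers.

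For $n\ge12$ we claim no new idea. The example is the one constructed in
\cite{FMMZ16} with the help of Nazarov, and we verify it by a union bound after
multiplying by a cube, as in the survey \cite{FMMZ18}. It is included to make
the proof of Theorem \ref{main} complete.

The argument of \cite{FMMZ16} also yields an inequality for different summands,
which was extended to $\R^n$ in \cite{FMMZ18} and to all fractional partitions
by Barthe and Madiman \cite{BM24}. Theorem \ref{main} does not need it, but it
too has a short proof, even in the most general form. Write $[k]=\{1,\dots,k\}$.

\begin{thm}[\cite{BM24}]\label{frac}
Let $A_1,\dots,A_k\subset\R^n$ be nonempty compact sets. Give each nonempty
$I\subset[k]$ a weight $\beta_I\ge0$, in such a way that
$\sum_{I\ni i}\beta_I=1$ for every $i\in[k]$. Then
$$
\sum_I\beta_I\,\vol_n\Big(\sum_{i\in I}A_i\Big)\le\vol_n(A_1+\cdots+A_k).
$$
\end{thm}

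The two theorems are proved in Sections \ref{sec:vol} and \ref{sec:diff}, which
are independent of each other and of the results cited above. A few remarks
close the note.

\section{The behavior of the volume of averages}
\label{sec:vol}

This section is the whole proof of Theorem \ref{main}.

\medskip\noindent
{\bf Dimension $n\ge12$.}
Let $A=F\cup G$, where
$$
F=[0,1]^6\times\{0\}^6\times[0,1]^{n-12},\qquad
G=\{0\}^6\times[0,1]^6\times[0,1]^{n-12}.
$$
As $F$ and $G$ are convex, $A(k)$ is the union over $t=0,\frac1k,\dots,1$ of
the boxes $tF+(1-t)G$, which have volume $t^6(1-t)^6$. Therefore
$$
\vol_n(A(3))\le2\,(2/9)^6<(1/4)^6=\vol_n(A(2)),
$$
the strict inequality being $2^{19}=524288<531441=3^{12}$.

\medskip\noindent
{\bf Dimension $1$.}
We may suppose that $A$ has at least two points and, after translating and
scaling, that $\{0,1\}\subset A\subset[0,1]$. Let $S_k\subset[0,k]$ be the sum of
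$k$ copies of $A$. Then $S_{k+1}$ contains both $S_k$ and $S_k+1$. Put
$N=S_{k+1}\setminus S_k$.

If $x\in S_k$ and $x>0$, then $x+k\notin S_k$. The first of the points
$x+1,\dots,x+k$ that is outside $S_k$ belongs to $S_k+1$, hence to $N$. So
\begin{equation}\label{cover}
S_k\setminus\{0\}\subset(N-1)\cup\dots\cup(N-k).
\end{equation}
Taking measures gives $\vol_1(S_k)\le k\big(\vol_1(S_{k+1})-\vol_1(S_k)\big)$,
that is,
$$
\vol_1(A(k))=\frac{\vol_1(S_k)}{k}\le\frac{\vol_1(S_{k+1})}{k+1}
=\vol_1(A(k+1)). \eqno\Box
$$

\section{The behavior of volume for different summands}
\label{sec:diff}

As in \cite{GMR10,FMMZ18,BM24}, we cut the partial sums along one coordinate and
translate the pieces by sums of extreme points. The difference is that a piece
labeled $i$ is always sent into the same slab of the full sum, whichever partial
sum it comes from. The pieces then never have to be fitted together, and the
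reduction to regular hypergraphs made in \cite{BM24} is not needed.

\medskip\noindent
{\bf Proof of Theorem \ref{frac}.}
Let $\pi$ be the first coordinate on $\R^n$. Translate each $A_i$ so that
$0\in A_i$ and $\pi\ge0$ on $A_i$, and choose $b_i\in A_i$ maximizing $\pi$.
For nonempty $I\subset[k]$ and $i\in I$, put
$$
A_I=\sum_{j\in I}A_j,\qquad
W_{I,i}=\{x\in\R^n:0<\pi(x)\le\pi(b_i)\}+\sum_{j\in I,\ j<i}b_j.
$$
For fixed $I$, the slabs $W_{I,i}$ are disjoint, and they cover $A_I$ outside
the null set $\{\pi=0\}$. In particular, the numbers
$m_i=\vol_n(A_{[k]}\cap W_{[k],i})$ add up to $\vol_n(A_{[k]})$.
Translation by $\sum_{j\notin I,\,j<i}b_j$ maps $W_{I,i}$ onto $W_{[k],i}$. It
also maps $A_I$ into $A_{[k]}$, because $0,b_j\in A_j$ for all $j$. Hence
$\vol_n(A_I\cap W_{I,i})\le m_i$, and
$$
\sum_I\beta_I\vol_n(A_I)\le\sum_I\beta_I\sum_{i\in I}m_i
=\sum_{i=1}^km_i=\vol_n(A_{[k]}). \eqno\Box
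$$

\section{Discussion}

\begin{enumerate}
\item When $A$ is finite, one can count the points in \eqref{cover}. This gives
$\#S_k-1\le k(\#S_{k+1}-\#S_k)$, so $(\#S_k-1)/k$ is non-decreasing, which is
Lev's inequality \cite{Lev96}. The one point left uncovered in \eqref{cover}
accounts for the term $-1$.

\item The inequality for different summands in \cite{FMMZ16} is the case of
Theorem \ref{frac} in which $k\ge2$ and each set of cardinality $k-1$ has weight
$1/(k-1)$.

\item Both of our arguments use only two extreme points of each summand. In
$\R^n$, Theorem \ref{frac} shows that passing from $k$ to $k+1$ copies of $A$
multiplies the volume of the sum by at least $1+1/k$, whereas
Conjecture \ref{conj} asks for $(1+1/k)^n$. We therefore make no progress on the
dimensions $2\le n\le11$.
\end{enumerate}

\end{document}
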